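\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\oracle}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inprod}[2]{\left\langle#1,#2\right\rangle}

\title{An Elementary Analysis of Logconcave Sampling\\
with a Restricted Gaussian Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

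\begin{abstract}
We give a short proof, from first principles, of the main theorem of Lee, Shen,
and Tian on the proximal sampler: for a $\mu$-strongly logconcave target on
$\R^d$ and a step size $\eta\le\frac1\mu$, the sampler reaches total variation
distance $\eps$ in $O(\frac1{\eta\mu}\log\frac{d}{\eta\mu\eps})$ iterations.
The proof uses no functional inequality, optimal transport, diffusion, or
smoothing. Its one idea is to condition two independent samples on their sum.
This doubles both the strong convexity of their potentials and the linear tilt
between them. Repeating the step reduces a comparison of two distributions to a
comparison of two minimizers. The same lemmas also give a brief derivation of
the authors' bounds for composite densities.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many algorithms for sampling a logconcave density are modeled on algorithms for
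minimizing a convex function. The counterpart of the proximal point method is
the alternating scheme of Lee, Shen, and Tian \cite{LST21}, now called the
\emph{proximal sampler}. Their main theorem reduces sampling from a strongly
logconcave density to sampling from a few heavily regularized versions of it.
This reduction underlies much subsequent work on high-accuracy sampling.

The two methods have had analyses of very different depth. The proximal map of
a strongly convex function is a contraction, as one sees by adding two
quadratic growth inequalities. For the sampler, the proofs we know rest on a
functional inequality, on calculus in Wasserstein space, or on a diffusion. We
show that the contraction of the sampler follows directly from the contraction
of the proximal map.

\subsection{Our results}\label{ssec:results}

We work in the access model of \cite{LST21}.

\begin{definition}[Restricted Gaussian oracle]\label{def:rgo}
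A restricted Gaussian oracle (RGO) for a convex function $g$ takes $\lambda>0$
and $y\in\R^d$, and returns a sample $\oracle(\lambda,y)$ with density
proportional to $\exp(-g(x)-\frac1{2\lambda}\norm{x-y}^2)$. An $\eta$-RGO only
has to answer queries with $\lambda\le\eta$.
\end{definition}

\paragraph{Proximal reduction framework.}
An iteration of the proximal sampler (Algorithm~\ref{alg:prox}) adds Gaussian
noise to the current point and calls the RGO once at the result. The following
is Theorem 1 of \cite{LST21}, with explicit constants. The function $g$ need
not be smooth, and may take the value $+\infty$ (see
Section~\ref{ssec:notation}).

\begin{restatable}{theorem}{restatemain}\label{thm:main}
Let $\pi$ have density proportional to $\exp(-g)$ on $\R^d$, where $g$ is
$\mu$-strongly convex with minimizer $x^*$. For any $\eta>0$ and $T\ge1$, the
output of Algorithm~\ref{alg:prox} started at $x^*$ satisfies
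\[
\norm{\mathrm{law}(x_T)-\pi}_{\mathrm{TV}}
\le(1+\eta\mu)^{-(T-1)}\sqrt{\frac{d}{2\eta\mu}}.
\]
In particular, if $\eta\le\frac1\mu$ and $\eps\in(0,1)$, then
$T=1+\lceil\frac1{\eta\mu}\log_2\frac{d}{\eta\mu\eps}\rceil$ calls to an
$\eta$-RGO for $g$ give total variation distance at most $\eps$.
\end{restatable}

Our contribution is the proof, which is contained in Sections~\ref{ssec:facts}
and~\ref{sec:framework}. Beyond the existence of minimizers, it uses only
Jensen's inequality, a change of variables, and conditioning.

\paragraph{Composite densities.}
As a supplement, Section~\ref{sec:tighter} derives the composite sampling
guarantee of \cite{LST21} from the same lemmas.

\begin{restatable}{theorem}{restatecomp}\label{thm:comp}
Let $\pi$ have density proportional to $\exp(-f-g)$, where $f$ is $L$-smooth and
$\mu$-strongly convex, and $g$ is convex with an $\eta$-RGO $\oracle$ for some
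$\eta\le\frac1{16Ld}$. Let $\eps\in(0,1)$ and
$T=\lceil\frac1{\eta\mu}\log_2\frac{2d}{\eps}\rceil$. Given the minimizer of
$f+g$, one can sample within total variation distance $\eps$ of $\pi$ using, in
expectation, at most $6T$ calls to $\oracle$ and $6T+1$ evaluations of
$(f,\nabla f)$.
\end{restatable}

Write $\kappa=L/\mu$. Theorem 2 of \cite{LST21} gives
$O(\frac1{\eta\mu}\log\frac{\kappa d}{\eps})$ queries for the smaller step sizes
$\eta\le(32L\kappa d\log\frac\kappa\eps)^{-1}$. Taking $\eta=\frac1{16Ld}$ above
gives $O(\kappa d\log\frac{2d}\eps)$ queries, which also covers the query bounds
in their Corollaries 1 and 2. We do not revisit their sampler for finite sums.

\subsection{Previous work}\label{ssec:prev}

\paragraph{Analyses of the proximal sampler.}
The corrected proof in \cite{LST21}, whose fix is credited there to Chewi, shows
that the RGO contracts the $2$-Wasserstein distance. It does so by combining the
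log-Sobolev and Talagrand inequalities \cite{BE85,OV00}. It then passes to
relative entropy by a second use of log-Sobolev, and to total variation by
Pinsker's inequality. Chen, Chewi, Salim, and Wibisono \cite{CCSW22} reprove the
contraction using Wasserstein subdifferential calculus, and prove entropy decay
by following the heat flow and its time reversal. Other analyses use stochastic
localization \cite{CE22} or relative Fisher information \cite{Wib25}. Several of
these give stronger metrics or wider classes of targets than we consider.

The quickest route we know from standard results is to differentiate an RGO
expectation in $y$, and bound the resulting covariance by the Brascamp--Lieb
inequality \cite{BL76}. That route leaves the dimension-free estimate, which is
the real difficulty, inside the cited inequality. Here the estimate is
Lemma~\ref{lem:tilt}, and we prove it in two paragraphs.

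\paragraph{Stability under tilts.}
The \emph{statement} of Lemma~\ref{lem:tilt} is known. It follows from the
$W_\infty$ bound of Khudiakova, Maas, and Pedrotti
\cite[Proposition 1.1]{KMP24}, who also discuss earlier special cases. Their
proof couples two Langevin diffusions, and then removes regularity assumptions
by approximation. Deducing mixing from the contraction of Lipschitz constants is
also a standard technique; see \cite{Oll09}.

\paragraph{Doubling arguments.}
Passing from two independent variables to their sum and difference is a
classical way to identify Gaussian extremizers. It appears in work of Lieb
\cite{Lie90}, Ball (see \cite{BCCT08}), and Geng and Nair \cite{GN14}.
Conditioning on such a sum is also a key step in \cite{GGMT25}. Closest to our
argument, Milman \cite{Mil25}, following Nakamura and Tsuji, uses the fact that
a product of two uniformly logconcave functions, one of them reflected, is again
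uniformly logconcave. That proof also needs the corresponding fact for
convolutions. We use only the products, and we iterate until the distributions
concentrate at their modes. To our knowledge, this proof of
Lemma~\ref{lem:tilt} is new.

\paragraph{Composite densities.}
Linearizing $f$ to obtain a proposal for the RGO is an idea used in
\cite{LST21} and, for composite targets, by Liu and Chewi \cite{LC26}. The
latter obtain $\widetilde O(\kappa\sqrt d)$ queries, so
Theorem~\ref{thm:comp} is not the best known bound in $d$. We move the point of
linearization after each rejection, in the spirit of adaptive rejection sampling
\cite{GW92}.

\subsection{Technical overview}\label{ssec:overview}

The RGO distributions at two points $y,y'$ have potentials that are
$\alpha$-strongly convex, with $\alpha=\mu+\frac1\eta$, and that differ by an
affine function of slope $\norm{y-y'}/\eta$. Their minimizers are therefore at
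distance at most
\[
r=\frac{\text{slope}}{\alpha}=\frac{\norm{y-y'}}{1+\eta\mu}.
\]
Each distribution lies, on average, within $\sqrt{2d/\alpha}$ of its minimizer.
So expectations of a $1$-Lipschitz function under the two differ by at most
$r+2\sqrt{2d/\alpha}$. We need this bound without the second term.

Draw one sample from each distribution, independently, and reveal their sum. The
two conditional laws form a pair of the same kind, in which both $\alpha$ and
the slope have doubled. The ratio $r$ is unchanged, while the second term has
shrunk by a factor of $\sqrt2$. Iterating removes that term. Hence each step of
the sampler contracts Lipschitz constants by the factor $(1+\eta\mu)^{-1}$.
Since one Gaussian step makes any bounded function Lipschitz, the total
variation bound follows.

\subsection{Roadmap}

Section~\ref{sec:prelims} fixes notation and proves three basic facts.
Section~\ref{sec:framework} proves Theorem~\ref{thm:main}.
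Section~\ref{sec:tighter}, which is not needed for Theorem~\ref{thm:main},
proves Theorem~\ref{thm:comp}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}\label{ssec:notation}

\paragraph{General notation.}
The norm $\norm\cdot$ is Euclidean. Throughout, $\xi\sim\Nor(0,\id)$ and
$\zeta\sim\Nor(0,1)$. We write
$\norm{\rho-\pi}_{\mathrm{TV}}=\sup_A|\rho(A)-\pi(A)|$. When we quote asymptotic
bounds or step sizes from \cite{LST21}, logarithms are understood to be at least
$1$.

\paragraph{Functions.}
The Lipschitz constant of $h:\R^d\to\R$ is $\Lip(h)$, and its modulus of
continuity is
\[
\omega_h(r)=\sup_{\norm{x-x'}\le r}|h(x)-h(x')|\le r\Lip(h).
\]
The \emph{slope} of an affine function is the norm of its gradient. A function
is $L$-smooth if its gradient is $L$-Lipschitz. Convex functions take values in
$\R\cup\{+\infty\}$ and are assumed lower semicontinuous, which is automatic when
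they are finite everywhere.

\paragraph{Distributions.}
For $\alpha>0$, an \emph{$\alpha$-potential} is a convex function $V$ such that
$V-\frac\alpha2\norm\cdot^2$ is convex and $\int e^{-V}>0$. By
Fact~\ref{fact:growth} below, this integral is finite. We write $X\sim e^{-V}$
and $\E_V$ for sampling and expectation under the normalized density.

\subsection{Technical facts}\label{ssec:facts}

The following facts are classical; for Fact~\ref{fact:mode}, see for example
\cite{BM11}. We include their proofs.

\begin{fact}[Quadratic growth]\label{fact:growth}
An $\alpha$-potential $V$ has a minimizer $v$, and
$V(x)\ge V(v)+\frac\alpha2\norm{x-v}^2$ for all $x$.
\end{fact}
\begin{proof}
The minimum is attained because $V$ is lower semicontinuous and coercive. For
$t\in(0,1)$,
\[
V(v)\le V((1-t)v+tx)\le(1-t)V(v)+tV(x)-\tfrac\alpha2t(1-t)\norm{x-v}^2.
\]
Subtract $V(v)$, divide by $t$, and let $t\to0$.
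\end{proof}

\begin{fact}[Tilting moves the minimizer little]\label{fact:shift}
Let $U,V$ be $\alpha$-potentials with minimizers $u,v$. If $U=V+\ell$ for an
affine $\ell$ of slope at most $\alpha r$, then $\norm{u-v}\le r$.
\end{fact}
\begin{proof}
Adding Fact~\ref{fact:growth} for $U$ at $v$ and for $V$ at $u$ gives
$\alpha\norm{u-v}^2\le\ell(v)-\ell(u)\le\alpha r\norm{u-v}$.
\end{proof}

\begin{fact}[Samples are near the minimizer]\label{fact:mode}
Let $V$ be an $\alpha$-potential with minimizer $v$, and let $X\sim e^{-V}$. Then
$\E V(X)\le V(v)+d$ and $\E\norm{X-v}^2\le 2d/\alpha$.
\end{fact}
\begin{proof}
Normalize so that $v=0$ and $V(0)=0$. For $t\in(0,1)$, convexity gives
$V(tx)\le tV(x)$. By Jensen's inequality and a change of variables,
\[
e^{(1-t)\E V(X)}\le\E e^{(1-t)V(X)}
=\frac{\int e^{-tV(x)}dx}{\int e^{-V(x)}dx}
\le\frac{\int e^{-V(tx)}dx}{\int e^{-V(x)}dx}=t^{-d}.
\]
Take logarithms, divide by $1-t$, and let $t\to1$ to get $\E V(X)\le d$. The
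second claim then follows from Fact~\ref{fact:growth}.
\end{proof}

\section{Proximal reduction framework}\label{sec:framework}

This section proves the main theorem, restated here.

\restatemain*

For $y\in\R^d$, let $\pi_y$ be the distribution whose potential is
$g(x)+\frac1{2\eta}\norm{x-y}^2$.

\begin{algorithm}[ht]
\caption{$\texttt{ProximalSampler}(g,\eta,T)$, from \cite{LST21}}
\label{alg:prox}
\begin{algorithmic}[1]
\State $x_0\gets x^*$
\For{$k=1,\dots,T$}
\State Draw $y_k\sim\Nor(x_{k-1},\eta\id)$
\State Draw $x_k\sim\pi_{y_k}$ by calling the RGO
\EndFor
\State \Return $x_T$
\end{algorithmic}
\end{algorithm}

We first extend Fact~\ref{fact:shift} from minimizers to distributions.

\begin{lemma}[Tilting moves the distribution little]\label{lem:tilt}
Let $U,V$ be $\alpha$-potentials with $U=V+\ell$ for an affine $\ell$ of slope at
most $\alpha r$. Then every bounded Lipschitz function $h$ satisfies
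\[
|\E_Uh-\E_Vh|\le\omega_h(r)\le r\Lip(h).
\]
\end{lemma}

\begin{proof}
Fix $h$ and $r$. For each $\alpha>0$, let $\Delta(\alpha)$ be the supremum of
$|\E_Uh-\E_Vh|$ over all pairs $U,V$ that satisfy the hypothesis with that
$\alpha$. For any such pair, Fact~\ref{fact:mode} puts each expectation within
$\Lip(h)\sqrt{2d/\alpha}$ of the value of $h$ at the corresponding minimizer. By
Fact~\ref{fact:shift}, the two minimizers are at distance at most $r$. Hence
\begin{equation}\label{eq:crude}
\Delta(\alpha)\le\omega_h(r)+2\Lip(h)\sqrt{2d/\alpha}.
\end{equation}

We claim that $\Delta(\alpha)\le\Delta(2\alpha)$. Given a pair $U,V$, draw
$X\sim e^{-U}$ and $X'\sim e^{-V}$ independently, and put $S=X+X'$. Conditionally
on $S=s$, the variables $X$ and $X'$ have the respective potentials
\[
U_s(x)=U(x)+V(s-x),\qquad V_s(x)=V(x)+U(s-x).
\]
The integrals $\int e^{-U_s}=\int e^{-V_s}$ are proportional to the density of
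$S$ at $s$, so they are positive for almost every value of $S$. For these values,
$U_s$ and $V_s$ are $2\alpha$-potentials. Moreover,
\[
U_s(x)=V_s(x)+\ell(x)-\ell(s-x),
\]
and $\ell(x)-\ell(s-x)$ is affine in $x$ with slope at most $2\alpha r$. So the
pair $U_s,V_s$ satisfies the hypothesis with $2\alpha$, and averaging over $S$
proves the claim:
\[
|\E_Uh-\E_Vh|=\bigl|\E\left[\E_{U_S}h-\E_{V_S}h\right]\bigr|\le\Delta(2\alpha).
\]
Therefore $\Delta(\alpha)\le\Delta(2^k\alpha)$ for every $k$. Apply
\eqref{eq:crude} at $2^k\alpha$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For bounded measurable $h$, define
\[
Gh(x)=\E h(x+\sqrt\eta\,\xi),\qquad Rh(y)=\int h\,d\pi_y,\qquad P=GR.
\]
Then $P^Th(x)$ is the expectation of $h$ after $T$ iterations started at $x$. If
$X\sim\pi$ and $Y=X+\sqrt\eta\,\xi$, the conditional law of $X$ given $Y$ is
$\pi_Y$. Thus $\pi$ is stationary: $\int Ph\,d\pi=\int h\,d\pi$.

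The potentials of $\pi_y$ and $\pi_{y'}$ are $(\mu+\frac1\eta)$-strongly convex,
and differ by an affine function of slope $\norm{y-y'}/\eta$. For Lipschitz $h$,
Lemma~\ref{lem:tilt} therefore gives
\begin{equation}\label{eq:rgo}
|Rh(y)-Rh(y')|\le\omega_h\!\left(\frac{\norm{y-y'}}{1+\eta\mu}\right).
\end{equation}
The operator $G$ averages translates, so it does not increase Lipschitz
constants. Hence
\begin{equation}\label{eq:contract}
\Lip(Ph)\le\frac{\Lip(h)}{1+\eta\mu}.
\end{equation}

Next, let $h$ be any measurable function with values in $[0,1]$. The density of
$\Nor(x,\eta\id)$ exceeds that of $\Nor(x',\eta\id)$ exactly on the halfspace of
points closer to $x$. So $Gh(x)-Gh(x')$ is largest when $h$ is the indicator of
this halfspace. Since the density of $\zeta$ is at most $\frac12$,
\begin{equation}\label{eq:smooth}
Gh(x)-Gh(x')\le\Pr\left[|\zeta|\le\frac{\norm{x-x'}}{2\sqrt\eta}\right]
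\le\frac{\norm{x-x'}}{2\sqrt\eta}.
\end{equation}

Now fix a measurable set $A$, and let
$h_T=P^T\mathbf 1_A=P^{T-1}G(R\mathbf 1_A)$. By \eqref{eq:smooth} and
\eqref{eq:contract}, $\Lip(h_T)\le(1+\eta\mu)^{-(T-1)}/(2\sqrt\eta)$. By
stationarity and Fact~\ref{fact:mode}, with $X\sim\pi$,
\begin{equation}\label{eq:finish}
\bigl|\Pr[x_T\in A]-\pi(A)\bigr|=\bigl|h_T(x^*)-\E h_T(X)\bigr|
\le\Lip(h_T)\sqrt{2d/\mu}.
\end{equation}
This is the first claim. The second follows because $\eta\mu\le1$ implies
$1+\eta\mu\ge2^{\eta\mu}$ and $\sqrt{d/(2\eta\mu)}\le d/(\eta\mu)$.
\end{proof}

As in \cite{LST21}, the oracle may be inexact. If each call has total variation
error at most $\delta$, replacing the calls by exact ones, one at a time, shows
that the final error grows by at most $T\delta$.

\section{Tighter runtimes and composite densities}\label{sec:tighter}

To prove Theorem~\ref{thm:comp} for every small step size, we first remove
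$\eta$ from the logarithm in Theorem~\ref{thm:main}. We then implement the RGO of
$f+g$ exactly.

\subsection{Removing the step size from the logarithm}\label{ssec:log}

The proof above uses the smoothing effect of only one Gaussian step. The
reflection principle (compare \cite{LR86}) lets us use all of them. A bound of
the resulting order also follows from Theorems 1 and 2 of \cite{CCSW22}.

\begin{proposition}\label{prop:log}
In the setting of Theorem~\ref{thm:main} with $\eta\le\frac1\mu$, any
$T\ge\frac1{\eta\mu}\log_2\frac{2d}\eps$ gives total variation distance at most
$\eps$.
\end{proposition}

\begin{proof}
For $\sigma\ge0$, let $\psi_\sigma(r)=\E\,\mathrm{sign}(r+2\sigma\zeta)$. This is
an odd nondecreasing function. Call a bounded measurable $h$
\emph{$\sigma$-regular} if $|h(x)-h(x')|\le\psi_\sigma(\norm{x-x'})$ for all
$x,x'$. Functions with values in $[0,1]$ are $0$-regular. For $\sigma>0$, a
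$\sigma$-regular $h$ has $\Lip(h)\le\frac1{2\sigma}$, and \eqref{eq:rgo} shows
that $Rh$ is $(1+\eta\mu)\sigma$-regular.

We claim that if $h$ is $\sigma$-regular, then $Gh$ is
$\sqrt{\sigma^2+\eta}$-regular. Choose coordinates in which $x=(\frac r2,0)$ and
$x'=(-\frac r2,0)$ with $r\ge0$. Let $\varphi$ be the density of $\Nor(0,\eta)$,
and let $w\sim\Nor(0,\eta\id)$ in $\R^{d-1}$. The function
$k(t)=\varphi(t-\frac r2)-\varphi(t+\frac r2)$ is odd, and nonnegative for
$t\ge0$. Therefore
\begin{align*}
|Gh(x)-Gh(x')|
&=\left|\E\int_0^\infty\bigl(h(t,w)-h(-t,w)\bigr)k(t)\,dt\right|\\
&\le\int_0^\infty\psi_\sigma(2t)k(t)\,dt
=\E\,\psi_\sigma(r+2\sqrt\eta\,\zeta)=\psi_{\sqrt{\sigma^2+\eta}}(r).
\end{align*}

By induction, $h_T=P^T\mathbf 1_A$ is $\sigma_T$-regular, where
\[
\sigma_T^2=\eta\sum_{j=0}^{T-1}(1+\eta\mu)^{2j}
=\frac{(1+\eta\mu)^{2T}-1}{\mu(2+\eta\mu)}
\ge\frac{4^{\eta\mu T}-1}{3\mu}\ge\frac{d}{\mu\eps^2}.
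\]
Substituting $\Lip(h_T)\le\frac1{2\sigma_T}$ in \eqref{eq:finish} completes the
proof.
\end{proof}

\subsection{Composite logconcave sampling: proof of Theorem~\ref{thm:comp}}
\label{ssec:comp}

Let $f$, $g$, $\oracle$, and $\eta\le\frac1{16Ld}$ be as in
Theorem~\ref{thm:comp}. Define
\[
F=f+g,\qquad W_y(x)=F(x)+\tfrac1{2\eta}\norm{x-y}^2,\qquad
D(x,z)=f(x)-f(z)-\inprod{\nabla f(z)}{x-z}.
\]
Convexity and smoothness give $0\le D(x,z)\le\frac L2\norm{x-z}^2$.

\begin{algorithm}[ht]
\caption{$\texttt{CompositeRGO}(y,z_0)$}\label{alg:rgo}
\begin{algorithmic}[1]
\For{trials $j=0,1,2,\dots$}
\State $z_{j+1}\gets\oracle(\eta,\,y-\eta\nabla f(z_j))$
\State With probability $\exp(-D(z_{j+1},z_j))$, \Return $z_{j+1}$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:reject}
Let $p$ minimize $W_y$. For every $z_0$, Algorithm~\ref{alg:rgo} returns an exact
sample from $e^{-W_y}$, and its expected number of trials is at most
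$4+8L\norm{z_0-p}^2$.
\end{lemma}

\begin{proof}
Given $z_j=z$, the proposal $z_{j+1}$ has the $\frac1\eta$-potential
\[
Q_z(x)=g(x)+\inprod{\nabla f(z)}{x}+\tfrac1{2\eta}\norm{x-y}^2.
\]
As a function of $x$, the sum $Q_z(x)+D(x,z)$ equals $W_y(x)$ plus a constant.
So, conditionally on the past and on acceptance at trial $j$, the output has
potential $W_y$. It remains to bound the number of trials, which will also show
termination.

By first-order optimality, $p$ minimizes $Q_p$. By Fact~\ref{fact:shift}, the
minimizer of $Q_z$ is then within
$\eta\norm{\nabla f(z)-\nabla f(p)}\le\eta L\norm{z-p}$ of $p$. Write
$a_j=L\norm{z_j-p}^2$. When trial $j$ is run, Fact~\ref{fact:mode} and the
inequality $\norm{u+v}^2\le2\norm u^2+2\norm v^2$ give
\[
\E[a_{j+1}\mid\text{past}]\le4\eta Ld+2\eta^2L^2a_j\le\tfrac14+\tfrac1{128}a_j.
\]
Given the proposal, the trial rejects with probability at most
$D(z_{j+1},z_j)\le a_j+a_{j+1}$. Let $I_j$ be the indicator that trial $j$ is
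run, and put $\Phi_j=\E[I_j(1+2a_j)]$. Since $I_{j+1}\le I_j$,
\[
\Phi_{j+1}\le\E[I_j(a_j+3a_{j+1})]
\le\E\left[I_j\left(\tfrac34+\tfrac{131}{128}a_j\right)\right]
\le\tfrac34\Phi_j.
\]
The expected number of trials is at most $\sum_j\Phi_j\le4(1+2a_0)$.
\end{proof}

\restatecomp*

\begin{proof}
Run Algorithm~\ref{alg:prox} on the $\mu$-potential $F$, drawing $x_k$ by
$\texttt{CompositeRGO}(y_k,x_{k-1})$. These draws are exact by
Lemma~\ref{lem:reject}, so Proposition~\ref{prop:log} gives the accuracy claim.

To bound the cost, let $p_k$ minimize $W_{y_k}$. Since $F\le W_{y_k}$,
Facts~\ref{fact:mode} and~\ref{fact:growth} give
\[
\E[F(x_k)\mid x_{k-1},y_k]\le W_{y_k}(p_k)+d
\le W_{y_k}(x_{k-1})-\tfrac1{2\eta}\norm{x_{k-1}-p_k}^2+d.
\]
Also $\E W_{y_k}(x_{k-1})=\E F(x_{k-1})+\frac d2$. As $F$ is bounded below, all
these expectations are finite by induction on $k$. Summing over $k$, and using
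that $x_0$ minimizes $F$, we obtain
\[
\sum_{k=1}^T\E\norm{x_{k-1}-p_k}^2
\le3\eta dT+2\eta\bigl(F(x_0)-\E F(x_T)\bigr)\le3\eta dT.
\]
By Lemma~\ref{lem:reject}, the expected total number of trials is at most
$4T+24\eta LdT\le6T$. Each trial calls $\oracle$ once and evaluates
$(f,\nabla f)$ at one new point. One more evaluation is needed at $x_0$.
\end{proof}

\end{document}
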